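\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Super ADP, Unconditional Sums and Weak $\pi$-Bases]{The Super Alternative Daugavet Property, Unconditional Sums and Countable Weak $\pi$-Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Super Alternative Daugavet property, unconditional basis, unconditional sum, SCD space, $\pi$-base}
\subjclass[2020]{46B20, 46B03, 46B15, 46B22}

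\begin{abstract}
We prove that an infinite-dimensional real or complex Banach space with the super Alternative Daugavet property does not embed into a Banach space with an unconditional basis. This settles a question of Langemets, L\~oo, Mart\'in, Perreau and Rueda Zoca, which Ribeiro and Rodr\'iguez-Vidanes had answered for bases with unconditional constant below $3/2$. More generally, such a space does not embed into any unconditional sum of slicely countably determined (SCD) spaces. For this extension, we show that a bounded convex set has a countable weak $\pi$-base if and only if all its convex relatively weakly open subsets are SCD. Hence, a Banach space is SCD exactly when each of its bounded convex subsets has a countable weak $\pi$-base. We also give a bounded convex SCD set without a countable weak $\pi$-base, answering a question of Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska.
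\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the Daugavet property (DP, for short) if $\|\mathrm{Id}+T\|=1+\|T\|$ for every rank-one operator $T$ on $X$. It has the Alternative Daugavet property (ADP, for short) of \cite{MO} if each such $T$ satisfies this equation after multiplication by some scalar of modulus one. The isomorphic consequences of the two properties are very different. Kadets, Shvidkoy, Sirotkin and Werner proved that a space with the DP is not isomorphic to a subspace of a space with an unconditional basis \cite[Corollary~2.7]{KSSW}, whereas $c_0$ and $\ell_1$ have the ADP.

Langemets, L\~oo, Mart\'in, Perreau and Rueda Zoca \cite{LLMPR} found a property lying strictly between these two. A space $X$ has the \emph{super Alternative Daugavet property} (super ADP, for short) if
\[
\sup_{y\in W}\max_{\theta\in\mathbb T}\|x+\theta y\|=2
\]
whenever $x\in S_X$ and $W$ is a relatively weakly open subset of $B_X$ that meets $S_X$. They showed that infinite-dimensional spaces with the super ADP are not Asplund and fail the convex point of continuity property (CPCP), and they asked whether such a space can have an unconditional basis \cite[Question~6.4]{LLMPR}.

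Two partial answers are known. L\~oo and Perreau \cite{LP} ruled out the spaces generated by adequate families. Ribeiro and Rodr\'iguez-Vidanes \cite[Theorem~1.1]{RR} then ruled out all spaces with a $K$-unconditional basis for $K<3/2$. Our first result removes the restriction on the constant and also covers subspaces.

\begin{theorem}\label{thm:basis}
Let $X$ be an infinite-dimensional real or complex Banach space with the super ADP. Then, $X$ is not isomorphic to a subspace of a Banach space with an unconditional basis.
\end{theorem}

The proof in \cite{RR} tests the super ADP against one configuration of blocks, and this is where the constant $3/2$ arises. We use an iteration instead. Given a vector of the unit ball on which a suitable functional nearly vanishes, the super ADP lets us add a far-out tail on which a nearby functional has modulus close to $1$. The phase of this value is not under our control, so the step cannot simply be repeated. However, half the difference of two vectors obtained in this way, with almost disjoint supports, is again nearly annihilated, and no absolute mass is lost. Each round therefore raises a lower bound for the unconditional constant by a fixed amount.

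For the DP, more is known: the basis may be replaced by an unconditional decomposition whose summands have the Radon--Nikod\'ym property (RNP) \cite{KSSW} or do not contain $\ell_1$ \cite{Shv}. The natural common framework for these hypotheses is the class of slicely countably determined (SCD) spaces of Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska; see \cite[Section~5]{AKMMS} and \cite{KS}. We prove the obstruction for the super ADP in this generality.

\begin{theorem}\label{thm:sums}
Let $Y$ be an unconditional sum of a family $(Y_i)_{i\in I}$ of Banach spaces, and assume that every separable closed subspace of every $Y_i$ is SCD. Then, no infinite-dimensional Banach space with the super ADP is isomorphic to a subspace of $Y$.
\end{theorem}

Each summand may, for instance, have the RNP or the CPCP, be strongly regular, or contain no copy of $\ell_1$. Even the case of one summand gives new information: an infinite-dimensional space with the super ADP is neither SCD nor strongly regular. The closest earlier result is that of L\~oo and Perreau \cite[Theorem~2.4]{LP}, who showed that the unit ball of such a space has no countable weak $\pi$-base and deduced that the space contains $\ell_1$.

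The arguments used for the DP take convex combinations of points chosen from different slices. Under the super ADP, these points carry different phases and may cancel. A countable weak $\pi$-base avoids this problem, so we need to pass from the SCD property to $\pi$-bases. A bounded convex set with a countable weak $\pi$-base is SCD \cite[Proposition~2.21]{AKMMS}. The converse was asked in \cite{AKMMS} and \cite{KPW}, and it is recorded as open in \cite{LP}, where a non-convex counterexample is given. We determine the exact relation between the two notions.

\begin{theorem}\label{thm:pibase}
Let $A$ be a nonempty bounded convex subset of a Banach space. Then, $(A,w)$ has a countable $\pi$-base if and only if every nonempty convex relatively weakly open subset of $A$ is SCD. In particular, a Banach space is SCD if and only if each of its bounded convex subsets has a countable weak $\pi$-base.
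\end{theorem}

The last statement contains the results of \cite[Section~6]{AKMMS} on $c_0(\ell_1)$ and $\ell_1(c_0)$, as well as \cite[Theorem~5.3]{RR} on shrinking and boundedly complete bases. It is not enough to assume that $A$ itself is SCD, as we show in Proposition~\ref{prop:example} using a construction of Kadets, P\'erez and Werner \cite{KPW}. We do not decide whether the whole unit ball of an infinite-dimensional space with the super ADP can be SCD, which is asked in \cite{LP}. We do show that some convex relatively weakly open part of it is not.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:dual}, we translate the super ADP into a statement about the dual ball. Section~\ref{sec:obstruction} contains the iteration and the proof of Theorem~\ref{thm:basis}, which does not use the later sections. Theorem~\ref{thm:pibase} is proved in Section~\ref{sec:pibase}, and Theorem~\ref{thm:sums} in Section~\ref{sec:sums}.

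\section{Preliminaries}\label{sec:prelim}

Banach spaces may be real or complex, operators are linear and bounded, and $\mathbb T$ is the set of scalars of modulus one. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$. We denote by $L_X$ the weak$^*$ closure of the set of extreme points of $B_{X^*}$. Subsets of dual spaces always carry the weak$^*$ topology, so $L_X$ is compact and hence a Baire space. We use Choquet's lemma in the following form: every neighborhood in $B_{X^*}$ of an extreme point contains a set $\{f\in B_{X^*}\colon \re f(x)>1-\alpha\}$ with $x\in S_X$ and $\alpha>0$.

\begin{definition}
A Banach space $Y$ is an \emph{unconditional sum} of closed subspaces $(Y_i)_{i\in I}$ if there are bounded projections $P_i$ of $Y$ onto $Y_i$, with $P_iP_j=0$ for $i\ne j$, such that $y=\sum_{i\in I}P_iy$ unconditionally for every $y\in Y$.
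\end{definition}

Suppose that $T_n\colon X\to Y$ are operators such that $\sum_nT_nx$ converges unconditionally for every $x\in X$. Then,
\begin{equation}\label{eq:tails}
\lim_{N\to\infty}\ \sup_{g\in B_{Y^*}}\sum_{n>N}|g(T_nx)|=0\qquad(x\in X).
\end{equation}
The uniform boundedness principle, applied to the operators $\sum_{n\le N}\theta_nT_n$ with $\theta_n\in\mathbb T$, also gives
\begin{equation}\label{eq:bounded}
\sup\Big\{\sum_{n=1}^\infty|g(T_nx)|\colon x\in B_X,\ g\in B_{Y^*}\Big\}<\infty.
\end{equation}

We next recall the notions from \cite{AKMMS}. A \emph{slice} of a bounded set is a nonempty intersection of the set with an open half-space.

\begin{definition}
A nonempty bounded convex set $A$ is \emph{SCD} if it has a \emph{determining} sequence of slices $(S_n)$, meaning that $A\subset\cconv\{a_n\colon n\in\mathbb N\}$ for every choice of points $a_n\in S_n$. A Banach space is \emph{SCD} if all its nonempty bounded convex subsets are SCD. An operator $T\colon X\to Y$ is \emph{hereditarily SCD} if all nonempty convex subsets of $T(B_X)$ are SCD.
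\end{definition}

\begin{definition}
A \emph{$\pi$-base} of a topological space is a family of nonempty open sets such that each nonempty open set contains one of them. A \emph{weak $\pi$-base} of a subset $A$ of a Banach space is a $\pi$-base of $(A,w)$.
\end{definition}

SCD sets are separable. We shall use the following known facts.
\begin{itemize}
\item[(F1)] A sequence of slices of a bounded convex set is determining if and only if every slice contains one of its members. A bounded convex set is SCD if and only if its closure is SCD \cite[Proposition~2.2 and Remark~2.7]{AKMMS}.
\item[(F2)] A bounded convex set with a countable weak $\pi$-base is SCD \cite[Proposition~2.21]{AKMMS}.
\item[(F3)] Separable strongly regular spaces, which include separable spaces with the RNP or the CPCP, and separable spaces not containing $\ell_1$ are SCD \cite[Examples~3.2]{AKMMS}.
\item[(F4)] In an infinite-dimensional space with the super ADP, every separable subspace lies in a separable closed subspace with the super ADP \cite[Section~3]{LLMPR}.
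\end{itemize}

\section{The super ADP and the dual unit ball}\label{sec:dual}

We begin with the only form of the super ADP that will be needed.

\begin{lemma}\label{lem:density}
Let $X$ be an infinite-dimensional Banach space with the super ADP. Let $W\subset B_X$ be nonempty and relatively weakly open, let $O\subset L_X$ be nonempty and open, and let $\eps>0$. Then, there are $z\in W$ and $f\in O$ with $|f(z)|>1-\eps$.
\end{lemma}

\begin{proof}
The set $O$ contains an extreme point of $B_{X^*}$. By Choquet's lemma, there are $x\in S_X$ and $\alpha\in(0,\eps)$ with $\{f\in L_X\colon\re f(x)>1-\alpha\}\subset O$. Since $X$ is infinite-dimensional, $W$ meets $S_X$, so $\|x+\theta z\|>2-\alpha$ for some $z\in W$ and $\theta\in\mathbb T$. Take an extreme point $f$ of $B_{X^*}$ with $f(x+\theta z)=\|x+\theta z\|$. Then, $\re f(x)>1-\alpha$ and $|f(z)|>1-\alpha$.
\end{proof}

The next definition is modelled on the narrow operators of Kadets, Shvidkoy and Werner \cite{KSW}.

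\begin{definition}\label{def:narrow}
A finite family of operators $T_1,\dots,T_N\colon X\to Y$ is \emph{alternatively narrow} if, for every $y\in B_X$, every nonempty open set $O\subset L_X$ and every $\eps>0$, there are $z\in B_X$ and $f\in O$ such that
\[
\sum_{n=1}^N\|T_n(z-y)\|<\eps\qquad\text{and}\qquad|f(z)|>1-\eps.
\]
\end{definition}

To handle embeddings, we lift $L_X$ to the dual of the larger space by the usual device of an irreducible map.

\begin{lemma}\label{lem:lifting}
Let $X\neq\{0\}$, and let $J\colon X\to Y$ be an operator with $\|Jx\|\ge\|x\|$ for all $x\in X$. Then, there is a compact set $M\subset B_{Y^*}$ with $J^*(M)=L_X$ and the following property. If $T_1,\dots,T_N\colon X\to Y$ is an alternatively narrow family, $y\in B_X$, $O\subset M$ is nonempty and open, and $\eps>0$, then there are $z\in B_X$ and $g\in O$ such that
\[
\sum_{n=1}^N\|T_n(z-y)\|<\eps\qquad\text{and}\qquad 1-\eps<|g(Jz)|\le1.
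\]
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $J^*$ maps the compact set $B_{Y^*}\cap(J^*)^{-1}(L_X)$ onto $L_X$. By compactness and Zorn's lemma, this set has a minimal compact subset $M$ with $J^*(M)=L_X$. If $O\subset M$ is nonempty and open, minimality shows that the open set $O':=L_X\setminus J^*(M\setminus O)$ is nonempty. Every $f\in O'$ equals $J^*g$ for some $g\in O$, so it suffices to apply Definition~\ref{def:narrow} to $O'$.
\end{proof}

\section{Obstructions to unconditional expansions}\label{sec:obstruction}

Theorems~\ref{thm:basis} and~\ref{thm:sums} will both follow from the next result.

\begin{proposition}\label{prop:obstruction}
Let $X\ne\{0\}$, and let $J,T_1,T_2,\ldots\colon X\to Y$ be operators such that $Jx=\sum_nT_nx$ unconditionally for every $x\in X$. If the family $T_1,\dots,T_N$ is alternatively narrow for every $N$, then $J$ is not an isomorphic embedding.
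\end{proposition}

\begin{proof}
Assume that $J$ is an isomorphic embedding. After multiplying all the operators by one constant, we have $\|Jx\|\ge\|x\|$ for every $x\in X$. Let $M$ be given by Lemma~\ref{lem:lifting}. For $c\ge0$ and $\zeta\in\{0,1\}$, denote by $\mathcal P(c,\zeta)$ the following assertion: for every $N\in\mathbb N$, every nonempty open set $O\subset M$ and every $\eps>0$, there are $y\in B_X$ and $g\in O$ such that
\begin{equation}\label{eq:P}
\sum_{n\le N}\|T_ny\|<\eps,\qquad|g(Jy)-\zeta|<\eps,\qquad\sum_{n>N}|g(T_ny)|>c-\eps.
\end{equation}
Taking $y=0$, we see that $\mathcal P(0,0)$ holds.

\medskip
\noindent\emph{Step 1: $\mathcal P(c,0)$ implies $\mathcal P(c+1,1)$.}
Fix $N$, $O$ and $\eps$, and take $y$ and $g$ satisfying \eqref{eq:P} with $\zeta=0$. For a sufficiently large $N'>N$, the open set
\[
O':=\Big\{h\in O\colon\Big|\sum_{n\le N'}h(T_ny)\Big|<\eps\ \text{ and }\sum_{N<n\le N'}|h(T_ny)|>c-\eps\Big\}
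\]
contains $g$. Lemma~\ref{lem:lifting} gives $z\in B_X$ and $h\in O'$ with
\[
\sum_{n\le N'}\|T_n(z-y)\|<\eps\qquad\text{and}\qquad1-\eps<|h(Jz)|\le1.
\]
It follows that $\sum_{n\le N}\|T_nz\|<2\eps$ and $\sum_{N<n\le N'}|h(T_nz)|>c-2\eps$. Moreover,
\[
\sum_{n>N'}|h(T_nz)|\ge|h(Jz)|-\Big|\sum_{n\le N'}h(T_nz)\Big|>1-3\eps.
\]
Choose $\theta\in\mathbb T$ with $h(J(\theta z))=|h(Jz)|$. Then, $\theta z$ and $h$ satisfy \eqref{eq:P} with $c+1$, $1$ and $5\eps$ in place of $c$, $\zeta$ and $\eps$. Since $\eps$ is arbitrary, $\mathcal P(c+1,1)$ holds.

\medskip
\noindent\emph{Step 2: $\mathcal P(c,1)$ implies $\mathcal P(c,0)$.}
Fix $N$, $O$ and $\eps$, and take $y_1$ and $g$ satisfying \eqref{eq:P} with $\zeta=1$. By \eqref{eq:tails}, we may choose $N'>N$ so large that
\begin{equation}\label{eq:tail-y1}
\sum_{n>N'}|h(T_ny_1)|<\eps\qquad\text{for every }h\in B_{Y^*}
\end{equation}
and that the open set
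\[
O':=\Big\{h\in O\colon|h(Jy_1)-1|<\eps\ \text{ and }\sum_{N<n\le N'}|h(T_ny_1)|>c-\eps\Big\}
\]
contains $g$. A second application of $\mathcal P(c,1)$, now to $N'$ and $O'$, gives $y_2\in B_X$ and $h\in O'$ with
\begin{equation}\label{eq:y2}
\sum_{n\le N'}\|T_ny_2\|<\eps,\qquad|h(Jy_2)-1|<\eps,\qquad\sum_{n>N'}|h(T_ny_2)|>c-\eps.
\end{equation}
Put $y:=\frac12(y_1-y_2)\in B_X$. Then, $\sum_{n\le N}\|T_ny\|<\eps$ and $|h(Jy)|<\eps$. By \eqref{eq:tail-y1}, \eqref{eq:y2} and the definition of $O'$,
\begin{align*}
\sum_{n>N}|h(T_ny)|&\ge\frac12\sum_{N<n\le N'}\big(|h(T_ny_1)|-|h(T_ny_2)|\big)+\frac12\sum_{n>N'}\big(|h(T_ny_2)|-|h(T_ny_1)|\big)\\
&>\frac12(c-2\eps)+\frac12(c-2\eps)=c-2\eps.
\end{align*}
Thus, $\mathcal P(c,0)$ holds.

\medskip
By induction, $\mathcal P(k,0)$ holds for every $k\in\mathbb N$. This contradicts \eqref{eq:bounded}.
\end{proof}

We can now prove our first theorem.

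\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Let $Y$ have an unconditional basis $(e_n)$ with coordinate functionals $(e_n^*)$, and let $J\colon X\to Y$ be any operator. Define $T_nx:=e_n^*(Jx)e_n$, so that $Jx=\sum_nT_nx$ unconditionally. Each $T_n$ has finite rank. Hence, for $y\in B_X$, $N\in\mathbb N$ and $\eps>0$, the set
\[
\Big\{z\in B_X\colon\sum_{n\le N}\|T_n(z-y)\|<\eps\Big\}
\]
is a relatively weakly open neighborhood of $y$. By Lemma~\ref{lem:density}, the family $T_1,\dots,T_N$ is alternatively narrow. Proposition~\ref{prop:obstruction} shows that $J$ is not an isomorphic embedding.
\end{proof}

\section{SCD sets and countable weak $\pi$-bases}\label{sec:pibase}

We now turn to Theorem~\ref{thm:pibase}. Slices and weak topologies depend only on the underlying real space, so all spaces in this section are real.

Up to and including Proposition~\ref{prop:Qm}, we fix a nonempty bounded convex set $A$ whose nonempty convex relatively weakly open subsets are all SCD, and a nonempty compact metrizable space $L$. A \emph{box} is a set $V\times O$, where $V\subset A$ is nonempty, convex and relatively weakly open, and $O\subset L$ is nonempty and open. Boxes form a base of $(A,w)\times L$. We call a function $g\colon A\times L\to\mathbb R$ \emph{admissible} if it is bounded, affine and weakly continuous in the first variable, and continuous in the second. Admissible functions form a vector space containing the constants. Our aim is to prove the following for every $m\in\mathbb N$.

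\begin{itemize}
\item[$(Q_m)$] If $m$ admissible functions are all strictly positive at some point of a box $\mathcal B$, then they are all strictly positive on some box contained in $\mathcal B$.
\end{itemize}

The SCD hypothesis is used only for $m=1$, through a Baire category argument of the kind used in \cite[Section~4]{AKMMS}.

\begin{lemma}\label{lem:Q1}
The statement $(Q_1)$ holds.
\end{lemma}

\begin{proof}
Let $g$ be admissible, let $(a_0,\ell_0)\in V\times O$, and suppose that $g(a_0,\ell_0)>\eta>0$. Shrinking $O$, we may assume that $g(a_0,\ell)>\eta$ for every $\ell\in O$. Assume that every box inside $V\times O$ contains a point where $g\le0$, and let $(S_n)$ be a determining sequence of slices of $V$. Then, each set
\[
O_n:=\{\ell\in O\colon g(a,\ell)<\eta\text{ for some }a\in S_n\}
\]
is open and dense in $O$. Take $\ell\in\bigcap_nO_n$ and points $a_n\in S_n$ with $g(a_n,\ell)<\eta$. Since $a_0\in\cconv\{a_n\colon n\in\mathbb N\}$, we get $g(a_0,\ell)\le\eta$, a contradiction.
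\end{proof}

For the induction, fix admissible functions $g_1,\dots,g_m$ and write $G:=(g_1,\dots,g_m)$. Consider the cluster sets
\[
K(a,\ell):=\bigcap\big\{\overline{G(\mathcal B)}\colon\mathcal B\text{ is a box containing }(a,\ell)\big\}\subset\mathbb R^m.
\]
Each is compact and contains $G(a,\ell)$. By compactness, every open set containing $K(a,\ell)$ contains $\overline{G(\mathcal B)}$ for some box $\mathcal B\ni(a,\ell)$, and hence contains $K(a',\ell')$ for all $(a',\ell')\in\mathcal B$. We say that $\ell$ is \emph{regular for $a$} if every open set that meets $K(a,\ell)$ also meets $K(a,\ell')$ for all $\ell'$ near $\ell$. The first part of the next lemma is an instance of Fort's theorem \cite{Fort}.

\begin{lemma}\label{lem:regular}
Let $a,b\in A$.
\begin{itemize}
\item[(a)] The points of $L$ that are regular for $b$ form a residual set.
\item[(b)] If $\ell$ is regular for $b$ and $t\in[0,1]$, then
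\[
(1-t)K(a,\ell)+tK(b,\ell)\subset K((1-t)a+tb,\ell).
\]
In particular, $K(b,\ell)$ is convex.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each closed ball $C\subset\mathbb R^m$ with rational center and radius, the set $\{\ell\colon K(b,\ell)\cap C\ne\varnothing\}$ is closed, so its boundary is nowhere dense. Any point outside these countably many boundaries is regular for $b$.

(b) Let $p\in K(a,\ell)$ and $q\in K(b,\ell)$, let $U_p$ and $U_q$ be the open balls of radius $\eta>0$ around them, and let $V\times O$ be a box containing $((1-t)a+tb,\ell)$. By regularity, we may assume that $K(b,\ell')$ meets $U_q$ for all $\ell'\in O$. Choose convex relatively weakly open sets $V_a\ni a$ and $V_b\ni b$ with $(1-t)V_a+tV_b\subset V$.

Pick $(a',\ell')\in V_a\times O$ with $G(a',\ell')\in U_p$. The set $O':=\{\ell''\in O\colon G(a',\ell'')\in U_p\}$ is an open neighborhood of $\ell'$. Since $K(b,\ell')$ meets $U_q$, there is $(b',\ell'')\in V_b\times O'$ with $G(b',\ell'')\in U_q$. Then, $((1-t)a'+tb',\ell'')\in V\times O$, and its image under $G$ is within $\eta$ of $(1-t)p+tq$.
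\end{proof}

We also need two finite-dimensional lemmas. Let $m\ge2$, and let $\Delta\subset\mathbb R^m$ be the set of probability vectors. For a nonempty compact set $K\subset\mathbb R^m$ and $\nu\in\Delta$, put
\[
h_K(\nu):=\max_{z\in K}\nu\cdot z\qquad\text{and}\qquad u(K):=\max_{z\in K}\min_{i}z_i.
\]
If $K$ is convex, the minimax theorem gives $u(K)=\min_\Delta h_K$. The induction hypothesis will enter through the following condition on $K$.
\begin{itemize}
\item[$(*)$] For every $z\in K$ and all linear forms $\sigma_1,\dots,\sigma_{m-1}$ on $\mathbb R^m$, there is $p\in K$ such that $\min_ip_i\le0$ and $\sigma_j(p-z)\ge0$ for every $j$.
\end{itemize}
Geometrically, the first lemma says that $(*)$ forces $K$ to have a flat side in the positive orthant. The second says that such a side cannot rotate along a concave family of sets.

\begin{lemma}\label{lem:flat}
Let $K\subset\mathbb R^m$ be a nonempty compact convex set that satisfies $(*)$ and $u:=u(K)>0$. If $\nu\in\Delta$ minimizes $h_K$, then
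\[
h_K(\mu)\ge u+\frac u3\|\mu-\nu\|_1\qquad\text{for every }\mu\in\Delta.
\]
In particular, $h_K$ has a unique minimizer $\nu(K)$ in $\Delta$.
\end{lemma}

\begin{proof}
Take $z\in K$ with $\min_iz_i=u$. Since $\nu\cdot z\ge u=h_K(\nu)$, we have $\nu\cdot(p-z)\le0$ for every $p\in K$. Fix $\mu\ne\nu$ and set $d:=\|\mu-\nu\|_1$. Let $s$ be the vector of signs of $\mu-\nu$, and let $e:=s-(\nu\cdot s)(1,\dots,1)$. Then, $\nu\cdot e=0$, $\|e\|_\infty\le2$ and $\mu\cdot e=d$. Hence, the relatively open subset
\[
\Big\{x\in\nu^\perp\colon\mu\cdot x>\frac d3\|x\|_\infty\Big\}
\]
of $\nu^\perp$ is nonempty, so it contains a basis $v_1,\dots,v_{m-1}$ of $\nu^\perp$. Extend the coordinate functionals of this basis to linear forms $\tau_1,\dots,\tau_{m-1}$ on $\mathbb R^m$.

For each $k\in\mathbb N$, apply $(*)$ to $\sigma_j(x):=\tau_j(x)+k\,\nu\cdot x$. We obtain $p^k\in K$ with $\min_ip^k_i\le0$ and
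\[
\tau_j(p^k-z)\ge-k\,\nu\cdot(p^k-z)\ge0\qquad(1\le j\le m-1).
\]
Since $K$ is bounded, $\nu\cdot(p^k-z)\to0$. Let $p\in K$ be a cluster point of $(p^k)$, and put $x:=p-z$. Then, $x\in\nu^\perp$ is a nonnegative combination of the vectors $v_j$, so $\mu\cdot x\ge\frac d3\|x\|_\infty$. Also, $\|x\|_\infty\ge u$, because $\min_ip_i\le0$ and $\min_iz_i=u$. Therefore, $h_K(\mu)\ge\mu\cdot z+\mu\cdot x\ge u+ud/3$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $D:=\mathbb Q\cap[0,1]$. Let $(K_t)_{t\in D}$ be a uniformly bounded family of nonempty compact convex subsets of $\mathbb R^m$, each satisfying $(*)$, such that
\[
(1-\lambda)K_s+\lambda K_t\subset K_{(1-\lambda)s+\lambda t}\qquad(s,t,\lambda\in D).
\]
Then, the functions $t\mapsto h_{K_t}(\nu)$, for $\nu\in\Delta$, and $t\mapsto u(K_t)$ are concave on $D$, and the latter is Lipschitz away from the endpoints. Moreover, if $s,t\in D$ satisfy $0<s<t<1$, $u(K_s)>0$ and $u(K_t)>0$, then $\nu(K_s)=\nu(K_t)$.
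\end{lemma}

\begin{proof}
Write $h(t,\nu):=h_{K_t}(\nu)$ and $u(t):=u(K_t)$. Concavity is immediate from the inclusion, and a bounded concave function on $D$ is Lipschitz on $D\cap[\eta,1-\eta]$ for every $\eta>0$.

By concavity, $u\ge\kappa:=\min\{u(s),u(t)\}>0$ on $D\cap[s,t]$. Let $N$ be so large that $\tau:=(t-s)/N<s$. Put $t_k:=s+k\tau$ for $-1\le k\le N$, and $\nu_k:=\nu(K_{t_k})$ for $0\le k\le N$. For $0\le k<N$, concavity and Lemma~\ref{lem:flat}, applied to $K_{t_{k+1}}$, give
\[
2u(t_k)=2h(t_k,\nu_k)\ge h(t_{k-1},\nu_k)+h(t_{k+1},\nu_k)\ge u(t_{k-1})+u(t_{k+1})+\frac\kappa3\|\nu_k-\nu_{k+1}\|_1.
\]
Summing over $k$, we obtain
\[
\frac\kappa3\|\nu(K_s)-\nu(K_t)\|_1\le\big[u(s)-u(s-\tau)\big]-\big[u(t)-u(t-\tau)\big].
\]
The right-hand side tends to $0$ as $N\to\infty$.
\end{proof}

\begin{proposition}\label{prop:Qm}
The statement $(Q_m)$ holds for every $m\in\mathbb N$.
\end{proposition}

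\begin{proof}
By Lemma~\ref{lem:Q1}, we may assume that $m\ge2$ and that $(Q_{m-1})$ holds. Suppose that $(Q_m)$ fails for $G=(g_1,\dots,g_m)$ and a box $\mathcal B_0$. Thus, $\min_ig_i>0$ at some point of $\mathcal B_0$, but
\begin{equation}\label{eq:failure}
\text{every box contained in }\mathcal B_0\text{ has a point where }\min_ig_i\le0.
\end{equation}

\noindent\emph{Step 1: $K(a,\ell)$ satisfies $(*)$ for every $(a,\ell)\in\mathcal B_0$.}
Fix $z\in K(a,\ell)$ and linear forms $\sigma_1,\dots,\sigma_{m-1}$. Let $\eta>0$, and let $\mathcal B\subset\mathcal B_0$ be a box containing $(a,\ell)$. The admissible functions $\sigma_j(G-z)+\eta$ are all positive at some point of $\mathcal B$. By $(Q_{m-1})$, they are positive on a smaller box. By \eqref{eq:failure}, the compact set
\[
\big\{p\in\overline{G(\mathcal B)}\colon\min_ip_i\le0\text{ and }\sigma_j(p-z)\ge-\eta\text{ for every }j\big\}
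\]
is therefore nonempty. As $\mathcal B$ and $\eta$ vary, these sets form a downward directed family, and any point of their intersection is as required in $(*)$.

\medskip
\noindent\emph{Step 2: choice of a segment.}
By continuity in the second variable and Lemma~\ref{lem:regular}(a), there is $(a_0,\ell_0)\in\mathcal B_0$ such that $\min_ig_i(a_0,\ell_0)>0$ and $\ell_0$ is regular for $a_0$. The set $K(a_0,\ell_0)$ is convex, and $u_0:=u(K(a_0,\ell_0))>0$. Let $\nu_0:=\nu(K(a_0,\ell_0))$ and $R:=\sup\|G\|_\infty$, and fix $\delta>0$ with
\begin{equation}\label{eq:delta}
\delta\Big(1+\frac{12R}{u_0}\Big)<\frac{u_0}2.
\end{equation}
The maximum of $\nu_0\cdot z$ over $K(a_0,\ell_0)$ is $u_0$. Using this and the regularity of $\ell_0$, choose a box $V\times O\subset\mathcal B_0$ containing $(a_0,\ell_0)$ such that
\begin{equation}\label{eq:box}
\nu_0\cdot G<u_0+\delta\ \text{ on }V\times O,\qquad u(K(a_0,\ell))>u_0-\delta\ \text{ for all }\ell\in O.
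\end{equation}
The inequality $\nu_0\cdot G>u_0-\delta$ holds at some point of $V\times O$. By $(Q_1)$, it holds on some box $\mathcal B_1\subset V\times O$.

We claim that there is a box $V_1\times O_1\subset\mathcal B_1$ on which one of the functions $g_i$ is everywhere nonpositive. Otherwise, we could apply $(Q_1)$ to $g_1,\dots,g_m$ in turn and reach a box inside $\mathcal B_1$ on which all of them are positive, against \eqref{eq:failure}.

Pick $a_1\in V_1$ and put $a_t:=(1-t)a_0+ta_1\in V$. By Lemma~\ref{lem:regular}(a), some $\ell\in O_1$ is regular for all the points $a_t$ with $t\in D=\mathbb Q\cap[0,1]$. By Lemma~\ref{lem:regular}(b) and Step~1, the sets $K_t:=K(a_t,\ell)$ satisfy the hypotheses of Lemma~\ref{lem:rigid}. As before, write $h(t,\nu):=h_{K_t}(\nu)$ and $u(t):=u(K_t)$.

\medskip
\noindent\emph{Step 3: the contradiction.}
We have $h(0,\nu_0)\ge u(0)>u_0-\delta$ and $h(1,\nu_0)\ge\nu_0\cdot G(a_1,\ell)>u_0-\delta$. By concavity and \eqref{eq:box},
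\begin{equation}\label{eq:level}
u_0-\delta\le h(t,\nu_0)\le u_0+\delta\qquad(t\in D).
\end{equation}
Concavity also gives a small $s\in D\cap(0,1)$ with $u(s)>u_0-\delta>u_0/2$. On the other hand, $a_t\in V_1$ for all $t$ close to $1$, and then $u(t)\le0$. Since $u$ extends continuously to $(0,1)$, there is $t\in D\cap(s,1)$ with
\begin{equation}\label{eq:intermediate}
0<u(t)<u_0/2.
\end{equation}
By Lemma~\ref{lem:rigid}, $\nu:=\nu(K_s)=\nu(K_t)$. Lemma~\ref{lem:flat} and \eqref{eq:level} yield
\[
\frac{u_0}6\|\nu_0-\nu\|_1\le h(s,\nu_0)-u(s)\le2\delta.
\]
Consequently, by \eqref{eq:level} and \eqref{eq:delta},
\[
u(t)=h(t,\nu)\ge h(t,\nu_0)-R\|\nu_0-\nu\|_1\ge u_0-\delta-\frac{12R\delta}{u_0}>\frac{u_0}2.
\]
This contradicts \eqref{eq:intermediate}.
\end{proof}

It remains to choose the compact space $L$ appropriately.

\begin{proof}[Proof of Theorem~\ref{thm:pibase}]
Open subsets inherit countable $\pi$-bases, so the necessity follows from (F2).

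Conversely, assume that all nonempty convex relatively weakly open subsets of $A$ are SCD. Then, $A$ is separable, and we may assume that the ambient space $X$ is separable. Fix $a_0\in A$, $m\in\mathbb N$ and $\eps>0$. The space $Z:=(B_{X^*})^m$ is compact and metrizable. For $\ell=(x_1^*,\dots,x_m^*)\in Z$, set
\[
W_\ell:=\{a\in A\colon x_i^*(a-a_0)<\eps\text{ for }i=1,\dots,m\}.
\]
Call a set $P\subset Z$ \emph{small} if there is a countable family of nonempty relatively weakly open subsets of $A$ such that each $W_\ell$ with $\ell\in P$ contains one of them. Countable unions of small sets are small. Since $Z$ is second countable, the union $\Omega$ of all small open sets is small.

Suppose that $L:=Z\setminus\Omega$ is nonempty. The functions $g_i(a,\ell):=\eps-x_i^*(a-a_0)$ are admissible on $A\times L$ and positive on $\{a_0\}\times L$. By Proposition~\ref{prop:Qm}, they are positive on some box $V\times O$. This means that $V\subset W_\ell$ for every $\ell\in O$, so $O$ is small. Then, $O\cup\Omega$ is a small open subset of $Z$ strictly larger than $\Omega$, which is impossible.

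Thus, $Z$ is small. Take the union of the corresponding countable families as $a_0$ runs through a countable norm-dense subset of $A$, $m$ through $\mathbb N$ and $\eps$ through the positive rationals. Every nonempty relatively weakly open subset of $A$ contains one of the resulting sets $W_\ell$, so this union is a countable weak $\pi$-base. The statement about spaces follows immediately.
\end{proof}

We close the section by showing that the open subsets cannot be omitted from Theorem~\ref{thm:pibase}. We rely on the following result of \cite{KPW}: there are bounded convex SCD sets $A_0$ and $A_1$ in a Banach space $E$ such that $A_0+A_1$ is not SCD.

\begin{proposition}\label{prop:example}
There is a bounded convex SCD set with no countable weak $\pi$-base.
\end{proposition}

\begin{proof}
For nonempty bounded convex sets $D_0,D_1\subset E$, consider the convex set
\[
[D_0,D_1]:=\big\{((1-t)d_0+td_1,\,t)\colon d_0\in D_0,\ d_1\in D_1,\ 0\le t\le1\big\}\subset E\oplus_1\mathbb R.
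\]
We claim that $[D_0,D_1]$ is SCD if and only if both $D_0$ and $D_1$ are SCD. Given a slice $S=\{d\in D_0\colon x^*(d)>\beta\}$ and an integer $k>\sup x^*(D_1)-\beta$, put
\[
S^k:=\{(x,t)\in[D_0,D_1]\colon x^*(x)-kt>\beta\}.
\]
The point $((1-t)d_0+td_1,t)$ lies in $S^k$ exactly when $(1-t)(x^*(d_0)-\beta)>t(k+\beta-x^*(d_1))$. Hence, $S^k$ is a slice that meets $D_0\times\{0\}$ in $S\times\{0\}$ and misses $D_1\times\{1\}$. Moreover, all its points are within $O(1/k)$ of $S\times\{0\}$.

Suppose that $(S_n)$ is determining for $D_0$. By the last observation, the closed convex hull of any selection from all the slices $S_n^k$ contains $D_0\times\{0\}$. The same applies at the other end, which proves the ``if'' part. Conversely, suppose that $(R_n)$ is a determining sequence of slices of $[D_0,D_1]$. By (F1), each $S^k$ contains some $R_n$. This $R_n$ meets one of the two ends, so it meets $D_0\times\{0\}$, and its trace there lies in $S\times\{0\}$. The nonempty traces are therefore determining for $D_0$. The same argument applies to $D_1$, and the claim follows.

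Now let $A:=[A_0,A_1]$, which is SCD by the claim. The part of $A$ where $t\ge1/2$ is an affine copy of $[\frac12(A_0+A_1),A_1]$, so it is not SCD. By (F1), neither is its dense convex subset $\{(x,t)\in A\colon t>1/2\}$. This subset is relatively weakly open in $A$, so $A$ has no countable weak $\pi$-base.
\end{proof}

\section{Unconditional sums of SCD spaces}\label{sec:sums}

We return to real or complex scalars. Theorem~\ref{thm:pibase} allows us to replace the finite-rank operators in the proof of Theorem~\ref{thm:basis} by hereditarily SCD operators. The use of a $\pi$-base in the next lemma develops the idea of \cite[Theorem~2.4]{LP}.

\begin{lemma}\label{lem:hscd}
Let $X$ be an infinite-dimensional Banach space with the super ADP. Then, every finite family $T_1,\dots,T_N\colon X\to Y$ of hereditarily SCD operators is alternatively narrow.
\end{lemma}

\begin{proof}
For $0\le k\le N$, let $\tau_k$ be the topology on $B_X$ generated by the weak topology and the seminorms $x\mapsto\|T_jx\|$ with $j\le k$. We prove by induction that the conclusion of Lemma~\ref{lem:density} holds for every nonempty $\tau_k$-open set. The case $k=0$ is that lemma, and the case $k=N$ gives the result.

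Assume that the assertion holds for some $k<N$, and put $T:=T_{k+1}$. Let $W$ be a convex $\tau_k$-open set, let $y\in W$, let $O\subset L_X$ be nonempty and open, and let $\eps,\eta>0$. It is enough to find $z\in W$ and $f\in O$ with $\|T(z-y)\|<\eta$ and $|f(z)|>1-\eps$.

All nonempty convex subsets of $T(W)$ are SCD, so Theorem~\ref{thm:pibase} provides a weak $\pi$-base $(V_n)_{n\in\mathbb N}$ of $T(W)$. Each set $W_n:=W\cap T^{-1}(V_n)$ is nonempty and $\tau_k$-open. By the induction hypothesis, the open sets
\[
O_n:=\{f\in L_X\colon|f(z)|>1-\eps/2\text{ for some }z\in W_n\}
\]
are dense in $L_X$. Choose $f\in O\cap\bigcap_nO_n$. Then, $T$ maps $C:=\{z\in W\colon|f(z)|>1-\eps/2\}$ onto a weakly dense subset of $T(W)$.

Let $\Theta$ be a finite $\eps/2$-net of $\mathbb T$. The finitely many convex sets
\[
C_\theta:=\{z\in W\colon\re(\theta f(z))>1-\eps\}\qquad(\theta\in\Theta)
\]
cover $C$. Hence, $Ty$ lies in the weak closure of $T(C_\theta)$ for some $\theta$, and by convexity it lies in the norm closure. Thus, some $z\in C_\theta$ satisfies $\|T(z-y)\|<\eta$.
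\end{proof}

Combining Lemma~\ref{lem:hscd} with Proposition~\ref{prop:obstruction}, we obtain an operator version of Theorem~\ref{thm:sums}.

\begin{theorem}\label{thm:operators}
Let $X$ be an infinite-dimensional Banach space with the super ADP. Then, no isomorphic embedding of $X$ into a Banach space is the pointwise unconditionally convergent sum of a sequence of hereditarily SCD operators.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Assume that $X$ is infinite-dimensional and has the super ADP, and that $J\colon X\to Y$ is an isomorphic embedding. By (F4), we may suppose that $X$ is separable. Let $(P_i)_{i\in I}$ be the projections of the sum. Each vector of $Y$ has only countably many nonzero components, so only countably many of the operators $P_iJ$ are nonzero. Each of them takes values in a separable closed subspace of $Y_i$ and is therefore hereditarily SCD. Since $Jx=\sum_iP_iJx$ unconditionally for every $x\in X$, this contradicts Theorem~\ref{thm:operators}.
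\end{proof}

Finally, we record the consequences for the space itself.

\begin{corollary}
Let $X$ be an infinite-dimensional Banach space with the super ADP. Then, $X$ is not strongly regular, and some nonempty convex relatively weakly open subset of $B_X$ is not SCD. In particular, $X$ is not an SCD space.
\end{corollary}

\begin{proof}
Strong regularity passes to closed subspaces, so the first assertion follows from (F3) and Theorem~\ref{thm:sums} with one summand. If the second assertion failed, Theorem~\ref{thm:pibase} would give a countable weak $\pi$-base of $B_X$. By Lemma~\ref{lem:density} and Baire's theorem, some $f\in L_X$ would then satisfy $|f|>1/2$ at a point of each member of this $\pi$-base. No member could be contained in $\{x\in B_X\colon|f(x)|<1/2\}$, which is nonempty and relatively weakly open. This is a contradiction.
\end{proof}

\end{document}
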